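\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{example}[thm]{Example}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{A testing criterion for the domain of Schr\"odinger systems in $L^p$}
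\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the operator $\sL u=\dv(Q\nabla u)+Vu$, where $V$ is an arbitrary locally integrable, dissipative matrix potential. We determine, up to one endpoint, the exponents $p\in(1,\infty)$ for which $\sL$ generates a semigroup on $L^p(\R^d;\C^m)$ with domain $\{u\in W^{2,p}:Vu\in L^p\}$. It is enough to test the maximal inequality on indicator functions of cubes or, equivalently, on local solutions of $\sL h=0$. In particular, if the domain has this form for one exponent $p$, then it does so for all exponents in $(1,p)$. If moreover $p>d/2$, we also obtain the domain in $L^1$.
\end{abstract}
\maketitle

\section{Introduction}

Schr\"odinger operators $\sL u=\dv(Q\nabla u)+Vu$ with a matrix potential describe diffusing quantities whose components interact at each point. The Bloch--Torrey equations of magnetic resonance are an example, see \cite{ah}. When the matrices $V(x)$ are dissipative, mild local assumptions suffice to construct an associated semigroup on $L^p$, see \cite{kmr}. It is much harder to decide whether the generator has the \emph{natural domain} $\{u\in W^{2,p}:Vu\in L^p\}$. This amounts to the maximal inequality
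\begin{equation}\label{eq.max}
\|u\|_{W^{2,p}}+\|Vu\|_p\le C\|\sL u\|_p .
\end{equation}

For a single equation, this is the separation problem of Everitt and Giertz \cite{eg}. If $V$ is real, the $L^1$-bound for $Vu$ always holds \cite{kato}, and Shen \cite{shen95} and Auscher and Ben Ali \cite{aba} proved \eqref{eq.max} under reverse H\"older conditions. Helffer and Nourrigat \cite{hn} treated a class of smooth complex potentials for $p=2$.

For systems, Kunze, Lorenzi, Maichine and Rhandi \cite{klmr}, building on \cite{hetal}, obtained the natural domain for all $p\in(1,\infty)$ when $\nabla V(-V)^{-\alpha}$ is bounded for some $\alpha<\frac12$. They left the domain in $L^1$ open. Their article is our starting point. Other classes of regular potentials were studied in \cite{mr,almr}. Rough symmetric potentials with comparable eigenvalues in a reverse H\"older class are covered by \cite{allr,allor}, and sectorial potentials with a dominant diagonal by \cite{all}; the last two articles also allow magnetic fields. All these results give sufficient conditions. We are not aware of a necessary and sufficient one for systems, nor of a general relation between different exponents.

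Here we prove such a criterion. We assume only that $V$ is locally integrable and dissipative, normalized so that $\sL$ is invertible. Theorem \ref{t.main} states that, for each $p\in(1,\infty)$, the following are equivalent:
\begin{itemize}
\item Estimate \eqref{eq.max} holds whenever $\sL u$ is a constant vector times the indicator function of a cube;
\item on balls $B$ of radius $r\le1$, the solutions of $\sL h=0$ in $2B$ satisfy
\[
\Big(\frac1{|B|}\int_B|Vh|^p\Big)^{1/p}\le \frac{C}{r^2}\,\frac1{|2B|}\int_{2B}|h|;
\]
\item Estimate \eqref{eq.max} holds with the Lorentz norm $\|\sL u\|_{L^{p,1}}$ on the right.
\end{itemize}
These conditions are necessary for the natural domain in $L^p$, and they are sufficient for it in every $L^q$ with $1<q<p$. If $p>d/2$, they are also sufficient in $L^1$ (Theorem \ref{t.L1}). Examples show that $q=p$ cannot be included and that $d/2$ cannot be lowered. In particular, we characterize the potentials for which the conclusion of \cite{klmr} holds, and we identify the domain in $L^1$ for all of them. It also follows that any separation theorem for $\sL$ in $L^2$ is automatically true in $L^q$ for $1<q<2$.

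Testing on cubes goes back to the $T1$ theorem of David and Journ\'e \cite{dj}, and estimates for local solutions are central in \cite{shen05,aba,allr}. The latter arguments extrapolate from an exponent at which the inequality is already known. No such exponent exists for general systems, see Example \ref{ex.poly}. We prove instead a good-$\lambda$ inequality, in the sense of Burkholder and Gundy \cite{bg}, by the following mechanism. If the solution of the adjoint problem grows slowly over many scales, then its increments are almost orthogonal. But $\C^m$ does not contain $m+1$ almost orthogonal unit vectors. For $V=-1$, the resulting Proposition \ref{p.key} reduces to trace inequalities of the type proved by Fefferman and Phong \cite{f} and by Korobkov and Kristensen \cite{kk}.

Section \ref{s.hyp} contains the setting, an example and basic facts on solutions. The criterion is proved in Section \ref{s.gen}. In Section \ref{s.further} we derive from it explicit conditions on the potential.

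\subsection*{Notation}
We write $|\cdot|$ and $\la\cdot,\cdot\ra$ for the Euclidean norm and inner product, and $\mathbf e_1,\dots,\mathbf e_m$ for the canonical basis of $\C^m$. Matrices carry the operator norm. Target spaces are omitted from the notation for function spaces, $L^\infty_c$ consists of the bounded functions with compact support, and $p'=p/(p-1)$. Suprema and infima of functions are essential ones. A ball $B$ has radius $r_B$, and $tB$ is the concentric ball of radius $tr_B$. We put
\[
[f]_{p,E}=\Big(\frac1{|E|}\int_E|f|^p\Big)^{1/p},\qquad M_pf(x)=\sup_{B\ni x}\,[f]_{p,B}.
\]
The operator $M_p$ maps $L^p$ to $L^{p,\infty}$ and is bounded on $L^t$ for $t>p$. Finally, $\cW=W^{1,2}\cap L^\infty$, $\cW_0=W^{1,2}_0\cap L^\infty$ and $\cW_{\rm loc}=W^{1,2}_{\rm loc}\cap L^\infty_{\rm loc}$.

\section{Hypotheses, remarks and preliminaries}\label{s.hyp}

The following assumptions are in force in the whole article.

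\begin{hyp}\label{hyp}
Let $d,m\ge1$.
\begin{enumerate}[(a)]
\item The function $Q=(q_{ij}):\R^d\to\R^{d\times d}$ is symmetric and Lipschitz continuous, and $\eta_1\le Q\le\eta_2$ for some $\eta_1,\eta_2>0$. The operator $\sA=\dv(Q\nabla\,\cdot\,)$ acts on each component. For $p\in[1,\infty)$, we denote by $A_p$ the generator of the associated contraction semigroup on $L^p(\R^d;\C^m)$. Recall that $D(A_p)=W^{2,p}$ if $p>1$.
\item The function $V:\R^d\to\C^{m\times m}$ is locally integrable, and
\[
\Re\la V(x)\xi,\xi\ra\le-|\xi|^2,\qquad x\in\R^d,\ \xi\in\C^m .
\]
We denote by $V_p$ the multiplication by $V$ on $D(V_p)=\{u\in L^p:Vu\in L^p\}$.
\end{enumerate}
\end{hyp}

We set $\sL=\sA+V$ and $\sL^*=\sA+V^*$. We call $p\in[1,\infty)$ \emph{admissible} if $L_p=A_p+V_p$, with domain $D(A_p)\cap D(V_p)$, generates a strongly continuous semigroup.

\begin{rem}
The operator $L_p+1$ is dissipative. Hence, for admissible $p$, the semigroup is contractive and $L_p$ is invertible. The closed graph theorem then gives $\|Vu\|_p\le C\|L_pu\|_p$ on $D(L_p)$. Adding a constant to $V$ does not affect generation, so the bound $-|\xi|^2$ in (b) is only a normalization.
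\end{rem}

A system for which the maximal inequalities fail for every $p$ is given in \cite[Section 5]{all}. The next example shows that there may be no admissible exponent even when $V$ is a symmetric polynomial.

\begin{example}\label{ex.poly}
Let $d=m=2$, $\sA=\Delta$ and let $j,k\ge1$ be integers. For $(x,y)\in\R^2$ put
\[
t=1+y^2,\qquad b=t^j(1+t^{2k}x^2),\qquad V=-1-t^{2k}\begin{pmatrix}1&-b\\-b&b^2\end{pmatrix}.
\]
Then $|D^\alpha b^{-1}|\le C_\alpha t^{k|\alpha|}b^{-1}$. Let $\chi\in C_c^\infty(\R^2)$ equal $1$ near the origin, and set
\[
\chi_n(x,y)=\chi(x,y-n),\qquad z=\chi_n/b,\qquad u=(\chi_n,\ z+t^{-2k}b^{-2}\Delta z).
\]
A direct computation gives
\[
(V+1)u=(b^{-1}\Delta z,\,-\Delta z),\qquad
(\sL+1)u=\big(\Delta\chi_n+b^{-1}\Delta z,\ \Delta(t^{-2k}b^{-2}\Delta z)\big).
\]
For large $n$, the norm $\|\Delta z\|_p$ is comparable to $\sigma_n=n^{2(2k-j-k/p)}$; for the lower bound, integrate over $|x|\le cn^{-2k}$. Hence $\|u\|_p\le C$, $\|\sL u\|_p\le C(1+n^{-2j}\sigma_n)$ and $\|Vu\|_p\ge c\sigma_n-C$. So $p$ is not admissible if $2-\frac1p>\frac jk$. For $j<k$ this excludes every $p\in[1,\infty)$.
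\end{example}

We use the following scalar results on balls of radius $r\le4$; see \cite[Chapters 8 and 9]{gt}. They are elementary for $d=1$.
\begin{enumerate}[(E1)]
\item Nonnegative subsolutions $\phi$ of $\sA$ in $B$ satisfy $\sup_{\tau B}\phi\le C_\tau[\phi]_{1,B}$ for $\tau<1$. Nonnegative supersolutions in $\frac74B$ satisfy $[\phi]_{1,\frac32B}\le C\inf_B\phi$.
\item Let $\psi\in W^{1,2}(B)$ solve $-\sA\psi=f_0+\dv f_1$ with $f_0\in L^1$ and $f_1\in L^2$, and let $\sigma>\max\{d,2\}$. If $\psi\in W^{1,2}_0(B)$, then
\begin{align*}
[\psi]_{1,B}&\le C\big(r^2[f_0]_{1,B}+r[f_1]_{1,B}\big),\\
\sup_B|\psi|&\le C\big(r^2[f_0]_{\sigma/2,B}+r[f_1]_{\sigma,B}\big).
\end{align*}
Without the boundary condition, a scale invariant H\"older norm of $\psi$ on $\frac12B$ is bounded by the last right-hand side plus $C[\psi]_{2,B}$.
\end{enumerate}
The first estimate in (E2) is dual to the bound $|\zeta|+r|\nabla\zeta|\le Cr^2\|\sA\zeta\|_\infty$ for $\zeta\in W_0^{1,2}(B)$.

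Solutions of $\sL u=f$ are understood to lie in $\cW_{\rm loc}$ and to satisfy the equation in the sense of distributions. Since $V\in L^1_{\rm loc}$, we may test with compactly supported elements of $\cW$. If $u\in\cW(B)$ and $f\in L^1(B)$, we may test with all of $\cW_0(B)$. Solutions of $\sL h=0$ are called \emph{$\sL$-harmonic}. The next proposition applies equally to $\sL^*$, whose solution operators we denote by $G^*_\Omega$ and $G^*$.

\begin{prop}\label{p.basic}
\begin{enumerate}[(a)]
\item If $h$ is $\sL$-harmonic in $B$, then $|h|$ is a subsolution of $\sA$ and so obeys the maximum principle. Moreover, $\sup_{\tau B}|h|+r_B[\nabla h]_{2,\tau B}\le C_\tau[h]_{1,B}$ for $\tau<1$.
\item For every $z\in\cW(B)$ there is an $\sL$-harmonic function $h\in z+\cW_0(B)$.
\item Let $\Omega$ be a ball or $\R^d$. For $f\in L^\infty_c$, the equation $-\sL u=f$ has a unique solution $u=G_\Omega f\in\cW_0(\Omega)$. We write $G=G_{\R^d}$. The operator $G_\Omega$ is contractive in every $L^s$-norm, and $\int_\Omega\la G_\Omega f,g\ra=\int_\Omega\la f,G_\Omega^*g\ra$. Furthermore,
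\begin{equation}\label{eq.green}
\|G_Bf\|_s\le Cr_B^2\|f\|_s,\qquad |Gf(x)|\le C\exp(-cR)\|f\|_1
\end{equation}
for $1\le s\le\infty$ and $R=\operatorname{dist}(x,\operatorname{supp}f)\ge\frac12$.
\item If $u\in\cW(\R^d)$ and $\sL u\in L^2$, then $\eta_1\|\nabla u\|_2^2\le-\Re\int\la\sL u,u\ra$.
\item An exponent $p\in[1,\infty)$ is admissible if and only if $\|VGf\|_p\le C\|f\|_p$ for all $f\in L_c^\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Test $-\sL u=f$ with $\varphi u(|u|^2+\eps)^{-1/2}$, where $0\le\varphi\in C_c^\infty$, and let $\eps\to0$. This gives Kato's inequality $(1-\sA)|u|\le|f|$. Together with (E1) and a test with $\varphi^2h$, it proves (a). It also yields uniqueness in (c) and the bound $|G_\Omega f|\le(1-\sA)^{-1}|f|$, with Dirichlet conditions on $\Omega$. Thus the estimates in (c) follow from their scalar counterparts. For (d), test with $\varphi(\cdot/R)^2u$, where $\varphi(0)=1$, and let $R\to\infty$.

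To prove existence, let $V^{(n)}$ equal $V$ where $|V|\le n$ and $-1$ elsewhere. The Lax--Milgram lemma provides solutions $u_n$ of the problems in (b) and (c) for $V^{(n)}$. Kato's inequality bounds them in $L^\infty$. Testing with $u_n-z$ and using $V\in L^1(B)$ in case (b), or testing with $u_n$ in case (c), bounds them in $W^{1,2}$. A subsequence converges weakly and almost everywhere, and the limit is a solution by dominated convergence. The duality formula passes to the limit.

(e) Assume the estimate and let $u=Gf$. Then $\sA u\in L^p$. Testing with cut-offs of $(1-A_2)^{-1}\varphi$, $\varphi\in C_c^\infty$, shows that $u=(1-A_p)^{-1}(u-\sA u)$. So $u\in D(L_p)$ and $-L_pu=f$. As $A_p$ and $V_p$ are closed, the estimate implies that $L_p$ is onto. Its domain is dense: it contains $C_c^\infty$ if $p=1$, and \cite[Corollary II.3.20]{en} applies if $p>1$. By the Lumer--Phillips theorem, $p$ is admissible.

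Conversely, let $p$ be admissible and $u=(-L_p)^{-1}f$. Since $A_p+V^{(n)}+1$ is dissipative, the above approximations $u_n$ of $Gf$ satisfy $\|u-u_n\|_p\le\|(V-V^{(n)})u\|_p\to0$. Hence $u=Gf$, and the estimate follows.
\end{proof}

Let $F$ be a measurable matrix function, $p,s\in(1,\infty)$ and $0<\rho\le1$. We denote by $\beta_p(F,\rho)$ and $\Gamma_s$ the least constants in $[0,\infty]$ such that
\begin{align*}
[Fh]_{p,B}&\le\beta_p(F,\rho)\,r_B^{-2}[h]_{1,2B}&&\text{if }r_B\le\rho,\\
[\nabla h]_{s,B}&\le\Gamma_s\,r_B^{-1}[h]_{1,2B}&&\text{if }r_B\le1,
\end{align*}
whenever $h$ is $\sL$-harmonic in $2B$. If $r\le\rho$ and $h$ is $\sL$-harmonic in the $r$-neighbourhood $E_r$ of a set $E$, then covering $E$ by balls of radius $r/2$ gives
\begin{equation}\label{eq.cover}
\|Fh\|_{L^p(E)}\le C\beta_p(F,\rho)\,r^{-2-d/p'}\|h\|_{L^1(E_r)} .
\end{equation}
In particular, the finiteness of $\beta_p(F,\rho)$ does not depend on $\rho$. We put $F_n=V\one_{\{|V|\le n\}}$. By Proposition \ref{p.basic}(a), the numbers $\beta_p(F_n,\rho)$ are finite. They increase to $\beta_p(V,\rho)$.

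\begin{lem}\label{l.grad}
We have $\Gamma_2<\infty$. If $\beta_p(V,1)<\infty$, then $\Gamma_{2p}<\infty$.
\end{lem}

\begin{proof}
The first claim is part of Proposition \ref{p.basic}(a). Since $\sA h=-Vh$, the interior $W^{2,p}$-estimate and \eqref{eq.cover} give $r_B^2[D^2h]_{p,B}+\sup_B|h|\le C[h]_{1,2B}$. The left-hand side controls $r_B[\nabla h]_{2p,B}$ by the Gagliardo--Nirenberg inequality.
\end{proof}

\section{The generation result}\label{s.gen}

We first estimate a local version of the adjoint of $FG$. Up to and including Proposition \ref{p.key}, we fix exponents $1<p<s$ with $\Gamma_s<\infty$, a \emph{bounded} matrix function $F$, a radius $\rho\le1$ and a positive number $\beta\ge\beta_p(F,\rho)$. Constants depend only on $d,m,Q,p,s$ and $\Gamma_s$. For $g\in L_c^\infty$ and a ball $B$ with $r_B\le\rho$, we set
\[
v_B=G^*_{4B}(\one_{3B}F^*g),\qquad g_B=[g]_{p',3B}.
\]
Let $K$ be the least constant such that
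\begin{equation}\label{eq.K}
\|v_B\|_{L^{p',\infty}(4B)}\le K\|g\|_{L^{p'}(3B)}
\end{equation}
for all such $g$ and $B$. It is finite because $F$ is bounded. Our aim is to show that $K\le C\beta$. The first lemma controls the contribution of a single scale.

\begin{lem}\label{l.step}
\begin{enumerate}[(a)]
\item Let $4B'\subset4B$ and $r_{B'}\ge r_B/50$, and let $g=0$ on $3B'\setminus3B$. Then $\sup_{2B'}|v_B-v_{B'}|\le C\beta g_B$.
\item If $r_B=\rho=1$, then $\sup_{2B}|G^*F^*g-v_B|\le C\beta\inf_BM_{p'}g$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $f\in L^\infty$ vanish outside $2B'$, and put $u=G_{4B}f$, $u'=G_{4B'}f$ and $r=r_{B'}$. Then
\[
\int\la v_B-v_{B'},f\ra=\int_{3B\cap3B'}\la g,F(u-u')\ra+\int_{3B\setminus3B'}\la g,Fu\ra .
\]
The functions $u-u'$ and $u$ are $\sL$-harmonic in the $r$-neighbourhoods of the respective sets of integration. By \eqref{eq.green}, their $L^1$-norms are at most $Cr^2\|f\|_1$. So \eqref{eq.cover} bounds the right-hand side by $C\beta g_B\|f\|_1$.

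(b) Repeat the argument with $B'=B$ and $u=Gf$. The second integral now extends over $\R^d\setminus3B$. By \eqref{eq.green} and \eqref{eq.cover}, the shell $(k+1)B\setminus kB$, $k\ge3$, contributes at most $C\beta k^{2d}\exp(-ck)\|f\|_1\inf_BM_{p'}g$. This is summable in $k$.
\end{proof}

Next, an $\sL^*$-harmonic function that almost attains its maximal modulus in the interior is close to an $\sL$-harmonic function.

\begin{lem}\label{l.max}
Let $r_B\le1$. Let $z$ be $\sL^*$-harmonic with $|z|\le1$ in $\frac74B$, and assume $\sup_B|z|^2\ge1-\delta$. Then there is an $\sL$-harmonic function $h$ in $B$ with $|h|\le1$ and
\[
[1-|z|^2]_{1,B}+[z-h]_{2,B}^2\le C\delta .
\]
\end{lem}

\begin{proof}
On $\cW(B)$ consider the nonnegative Hermitian form
\[
\mathfrak a(u,v)=\int_B\sum_{i,j}q_{ij}\la D_iu,D_jv\ra-\tfrac12\la(V+V^*)u,v\ra .
\]
The function $\phi=1-|z|^2$ satisfies
\[
-\sA\phi=2\sum_{i,j}q_{ij}\la D_iz,D_jz\ra-2\Re\la Vz,z\ra\ge0 .
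\]
By (E1), $[\phi]_{1,\frac32B}\le C\delta$. Test the last equation with a cut-off $\chi\ge0$ that equals $1$ on $B$, is supported in $\frac32B$ and satisfies $|\sA\chi|\le Cr_B^{-2}$. This gives $\mathfrak a(z,z)\le C\delta r_B^{d-2}$.

Let $h$ be given by Proposition \ref{p.basic}(b). Then $|h|\le1$, and $e=h-z\in\cW_0(B)$ solves $\sL e=-(\sL+\sL^*)z$. Testing with $e$ and taking real parts yields $\mathfrak a(e,e)=-2\Re\mathfrak a(z,e)$. Hence $\mathfrak a(e,e)\le4\mathfrak a(z,z)$, and Poincar\'e's inequality completes the proof.
\end{proof}

The orthogonality comes from an identity in which the potential does not appear. Let $-\sL^*z=f$ and $\sL h=0$. Testing these equations with $\varphi h$ and $\varphi z$, where $\varphi$ is a real test function, and subtracting the conjugate of the second result from the first, we obtain
\begin{equation}\label{eq.product}
-\sA\la z,h\ra=\la f,h\ra-2\sum_{i,j}D_i\big(q_{ij}\la z,D_jh\ra\big).
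\end{equation}

For a half-open cube $I$, let $B_I$ be the concentric ball of radius $r_I=2\operatorname{diam}I$. We abbreviate $v_I=v_{B_I}$ and $g_I=g_{B_I}$, and we denote by $\cD_n(I)$ the dyadic subcubes of $I$ of generation $n$. Note that $I\subset\frac14\overline{B_I}$. For $J\in\cD_1(I)$ we have $\frac74B_J\subset B_I$, and $tB_J\subset tB_I$ for all $t\ge1$.

\begin{lem}\label{l.orth}
Let $r_I\le\rho$, and let $h$ be $\sL$-harmonic with $|h|\le1$ in $B_I$. Then, for all integers $N\ge4$,
\[
[\la v_I,h\ra]_{1,I}\le C(N\beta+2^{-N}K)\,g_I .
\]
\end{lem}

\begin{proof}
Within one generation, the balls $4B_J$ have bounded overlap. Hence
\begin{equation}\label{eq.gen}
\sum_{J\in\cD_n(I)}|J|\,g_J^t\le C|I|\,g_I^t
\end{equation}
for $t=p'$ and, by H\"older's inequality, for $1\le t\le p'$. Applying Lemma \ref{l.step}(a) to consecutive generations, we get
\[
\sum_{J\in\cD_N(I)}\int_J|v_I-v_J|\le CN\beta|I|\,g_I .
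\]

Now let $J\in\cD_N(I)$ and $r=r_J=2^{-N}r_I$. Then $4B_J\subset\frac12B_I$ and $\la v_J,h\ra\in W_0^{1,2}(4B_J)$. By \eqref{eq.product} and (E2),
\[
\int_J|\la v_J,h\ra|\le Cr^2\int_{3B_J}|g||Fh|+Cr\int_{4B_J}|v_J||\nabla h| .
\]
We know that $[Fh]_{p,\frac12B_I}\le C\beta r_I^{-2}$ and $[\nabla h]_{s,\frac12B_I}\le Cr_I^{-1}$. Since $s'<p'$, Estimate \eqref{eq.K} gives $[v_J]_{s',4B_J}\le CKg_J$. We sum over $J$, using H\"older's inequality and \eqref{eq.gen} with $t=s'$, and obtain
\[
\sum_{J\in\cD_N(I)}\int_J|\la v_J,h\ra|\le C(4^{-N}\beta+2^{-N}K)|I|\,g_I .
\]
Adding the two sums proves the claim.
\end{proof}

\begin{prop}\label{p.key}
We have $K\le C\beta$. Moreover, $\|v_B\|_{L^t(4B)}\le C_t\beta\|g\|_{L^t(3B)}$ for $p'<t<\infty$.
\end{prop}

\begin{proof}
\emph{Step 1: a maximal function.} Fix $B$ and $g$. We may assume that $g=0$ outside $3B$, and we write $w=v_B$. Take a grid of cubes of diameter $r_B/100$, and call those that meet $\frac72B$ \emph{top cubes}. Let $\cD$ consist of the top cubes and all their dyadic subcubes. For $I\in\cD$ we have $4B_I\subset4B$, and $w_I=w-v_I$ is $\sL^*$-harmonic in $3B_I$. Put
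\[
a_I=\sup_{B_I}|w_I|,\qquad \cN(x)=\sup\{a_I:x\in I\in\cD\},
\]
with $\cN=0$ outside the top cubes. By \eqref{eq.green}, $|v_I|\le Cr_I^2\|F^*g\|_\infty$. Hence $\cN\in L_c^\infty$, and $|w|\le\cN$ almost everywhere in $\frac72B$. Lemma \ref{l.step}(a) gives
\begin{equation}\label{eq.parent}
\begin{aligned}
a_I&\le C\beta g_B&&\text{if $I$ is a top cube},\\
\sup\nolimits_{\frac74B_I}|w_I|&\le a_{\hat I}+C\beta g_{\hat I}&&\text{if $I$ has the parent }\hat I\in\cD .
\end{aligned}
\end{equation}

\emph{Step 2: a good-$\lambda$ inequality.} Let $N\ge4$ and $\Theta=N\beta+2^{-N}K$. We claim that there are $c,C>0$, independent of $N$, such that
\begin{equation}\label{eq.good}
\big|\{\cN>\sqrt{m+1}\,\lambda,\ \Theta M_{p'}g\le\delta\lambda\}\big|\le C\delta^{1/2}\,\big|\{\cN>\lambda\}\big|
\end{equation}
for all $\lambda>0$ and $0<\delta\le c$. By homogeneity we may take $\lambda=1$. Let $Z$ be the set on the left.

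For $x\in Z$ and $k=1,\dots,m+1$, let $I_k(x)$ be the largest cube $I\in\cD$ with $x\in I$ and $a_I>\sqrt k$. Then $I_1(x)\supset\dots\supset I_{m+1}(x)$. For fixed $k$, the family $\cF_k=\{I_k(x):x\in Z\}$ consists of disjoint subsets of $\{\cN>1\}$.

Let $I\in\cF_k$. Since $I$ meets $Z$, we have $\Theta g_B\le C\delta$. So, by \eqref{eq.parent}, $I$ is not a top cube if $c$ is small. Likewise $\Theta g_I\le\delta$ and $\Theta g_{\hat I}\le\delta$. The maximality of $I$ and \eqref{eq.parent} give
\[
\sqrt k<\sup_{B_I}|w_I|\le\sup_{\frac74B_I}|w_I|\le\sqrt k+C\delta .
\]
Lemma \ref{l.max}, applied to $w_I/(\sqrt k+C\delta)$, provides an $\sL$-harmonic function $h_{k,I}$ in $B_I$ with
\begin{equation}\label{eq.close}
\sup_{B_I}\,(|w_I|+|h_{k,I}|)\le C,\qquad [|w_I|^2-k]_{1,B_I}+[w_I-h_{k,I}]_{1,B_I}\le C\delta^{1/2}.
\end{equation}

Define bounded functions on $Z$ by $z_k(x)=w_{I_k(x)}(x)$ and $h_k(x)=h_{k,I_k(x)}(x)$. For $k\le l$,
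\[
\la z_l,z_k\ra-k=(|z_k|^2-k)+\la z_l-z_k,z_k-h_k\ra+\la w-z_k,h_k\ra-\la w-z_l,h_k\ra .
\]
By \eqref{eq.close}, the first two terms have $L^1(Z)$-norm at most $C\delta^{1/2}|\{\cN>1\}|$. To treat the last term, note that each $J\in\cF_l$ lies in a unique $I\in\cF_k$. Then $h_{k,I}$ is $\sL$-harmonic in $B_J\subset B_I$, and Lemma \ref{l.orth} gives
\[
\int_{Z\cap J}|\la w-z_l,h_k\ra|\le\int_J|\la v_J,h_{k,I}\ra|\le C\Theta g_J|J|\le C\delta|J| .
\]
The third term is the case $l=k$. Summing over $J$, we arrive at
\[
\int_Z\sum_{k,l=1}^{m+1}\big|\la z_l,z_k\ra-\min\{k,l\}\big|\le C\delta^{1/2}|\{\cN>1\}| .
\]
The Gram matrix of $m+1$ vectors in $\C^m$ is singular, whereas the matrix $(\min\{k,l\})_{k,l}$ has determinant $1$. So the integrand is bounded below by a positive constant depending only on $m$. This proves \eqref{eq.good}.

\emph{Step 3: absorption.} By \eqref{eq.good},
\[
|\{\cN>\sqrt{m+1}\,\lambda\}|\le C\delta^{1/2}|\{\cN>\lambda\}|+|\{\Theta M_{p'}g>\delta\lambda\}| .
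\]
We multiply by $\lambda^{p'}$ and take the supremum, or multiply by $\lambda^{t-1}$ and integrate. As $\cN\in L_c^\infty$, the first term on the right can be absorbed for small $\delta$. Thus
\[
\|\cN\|_{L^{p',\infty}}\le C\Theta\|g\|_{p'},\qquad\|\cN\|_t\le C_t\Theta\|g\|_t .
\]
The function $w$ is $\sL^*$-harmonic in $4B\setminus\overline{3B}$ and vanishes on $\partial(4B)$. Local boundedness near $\partial(\frac{13}4B)$ and the maximum principle give $|w|\le C[w]_{1,\frac72B}$ in $4B\setminus\frac{13}4B$. Therefore both estimates hold for $w$ on $4B$ in place of $\cN$. The first one says that $K\le C(N\beta+2^{-N}K)$. We fix $N$ with $C2^{-N}\le\frac12$. Since $K$ is finite, we obtain $K\le C\beta$, and then $\Theta\le C\beta$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{t.main}
Assume Hypotheses \ref{hyp} and let $1<p<\infty$. The following are equivalent.
\begin{enumerate}[\rm(i)]
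\item There is $C$ such that $\|VG(\one_I\mathbf e_k)\|_p\le C|I|^{1/p}$ for all dyadic cubes $I$ of side at most $1$ and $k=1,\dots,m$.
\item There is $C$ such that $[Vh]_{p,B}\le Cr_B^{-2}[h]_{1,2B}$ whenever $r_B\le1$ and $\sL h=0$ in $2B$.
\item There is $C$ such that $\|Gf\|_{W^{2,p}}+\|VGf\|_p\le C\|f\|_{L^{p,1}}$ for all $f\in L_c^\infty$.
\end{enumerate}
If $p$ is admissible, then these conditions hold. If they hold, then every $q\in(1,p)$ is admissible.
\end{thm}

\begin{proof}
Both (iii) and the admissibility of $p$ imply (i), the latter by Proposition \ref{p.basic}(e).

Assume (ii). By Lemma \ref{l.grad}, we may use the preceding results with $s=2p$, $\rho=1$, $F=F_n$ and $\beta=1+\beta_p(V,1)$. Cover $\R^d$ by unit balls $B_i$ whose triples have bounded overlap. Lemma \ref{l.step}(b) gives
\begin{equation}\label{eq.global}
|G^*F_n^*g|\le CM_{p'}g+\sup_i\one_{B_i}|v_{B_i}| .
\end{equation}
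By Proposition \ref{p.key}, $G^*F_n^*$ is therefore bounded from $L^{p'}$ to $L^{p',\infty}$, and on $L^{q'}$ for $1<q<p$, uniformly in $n$. Duality and monotone convergence yield
\[
\|VGf\|_p\le C\|f\|_{L^{p,1}},\qquad\|VGf\|_q\le C_q\|f\|_q .
\]
So $q$ is admissible. Since $\sA Gf=-f-VGf$ and $D(A_p)=W^{2,p}$, we also obtain (iii).

It remains to derive (ii) from (i). Let $r=r_B\le1$, and let $h$ be $\sL$-harmonic in $2B$ with $[h]_{1,2B}=1$. Let $\chi$ be a standard cut-off that equals $1$ on $\frac32B$ and is supported in $\frac74B$. Then $f=-\sL(\chi h)$ vanishes outside $S=\frac74B\setminus\frac32B$, and $\|f\|_2\le Cr^{d/2-2}$ by Proposition \ref{p.basic}(a).

Fix $0<\eps<\frac14$. Consider the dyadic cubes $J$ with diameter in $(\eps r/2,\eps r]$ that meet $S$. They lie in $2B\setminus\frac54B$. Let $E$ be the orthogonal projection in $L^2$ onto the finite-dimensional span of the functions $\one_J\mathbf e_k$. By Proposition \ref{p.basic}(d), $EGE$ is accretive. Hence there is $\phi$ in the range of $E$ with
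\[
\phi+r^{-2}EG\phi=Ef+r^{-2}E(\chi h).
\]
Put $e=\chi h-G\phi$. Then $\phi=Ef+r^{-2}Ee$ and $-\sL e+r^{-2}Ee=f-Ef$. Proposition \ref{p.basic}(d) and Poincar\'e's inequality on the cubes $J$ give
\[
\eta_1\|\nabla e\|_2^2+r^{-2}\|Ee\|_2^2\le\Re\int\la f,e-Ee\ra\le C\eps r\|f\|_2\|\nabla e\|_2 .
\]
Thus $r\|\nabla e\|_2+\|Ee\|_2\le C\eps r^{d/2}$. It follows that $[e]_{2,S}\le C\eps$ and, by Poincar\'e's inequality on $2B$, that $[e]_{2,2B}\le C\eps$. It also follows that $\|\phi\|_2\le Cr^{d/2-2}$. As $\phi$ involves at most $C\eps^{-d}$ cubes, (i) implies $\|VG\phi\|_p\le C_\eps r^{d/p-2}$.

In $B$ we have $h=G\phi+e$, and $e$ is $\sL$-harmonic in $\frac54B$. Applying \eqref{eq.cover} to $e$ and taking the supremum over $B$ and $h$, we find
\[
\beta_p(F_n,1)\le C_\eps+C\eps\,\beta_p(F_n,1),
\]
where $C$ depends on neither $\eps$ nor $n$, and $C_\eps$ does not depend on $n$. We choose $\eps$ small, absorb the last term and let $n\to\infty$.
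\end{proof}

\begin{cor}\label{c.interval}
Let $p^*$ be the supremum of the exponents for which {\rm(ii)} holds, with $p^*=1$ if there are none. Then every $p\in(1,p^*)$ is admissible, and no $p>p^*$ is. In particular, all $p\in(1,\infty)$ are admissible if and only if {\rm(i)}, or equivalently {\rm(ii)}, holds for all $p\in(1,\infty)$.
\end{cor}

The Lorentz space in (iii) cannot be replaced by $L^p$.

\begin{example}\label{ex.end}
Let $d\ge3$, $m=1$, $\sA=\Delta$ and $p=d/2$. Choose $0\le\omega\in C_c^\infty(B(0,1))$, nonzero and so small that $h=1-(-\Delta)^{-1}\omega\ge\frac12$. Take points $x_n$ at mutual distance at least $4$, and put
\[
h_n(x)=h(n(x-x_n)),\qquad V=-1-\sum_n\Delta h_n/h_n .
\]
The $L^{d/2}$-norms of $V$ on unit balls are bounded, so (ii) follows from Proposition \ref{p.basic}(a). Suppose that $p$ is admissible. Let $\zeta\in C_c^\infty(B(0,1))$ equal $1$ near the origin, and let $u_n=\zeta(\cdot-x_n)h_n$. As $n\to\infty$, the inequality $\|(V+1)u_n\|_p\le C\|\sL u_n\|_p$ gives $\|\omega\|_p\le C\|\Delta\zeta-\zeta\|_p$. This cannot hold for all such $\zeta$, because points have zero $W^{2,d/2}$-capacity.
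\end{example}

We now turn to the exponent $1$.

\begin{thm}\label{t.L1}
Assume that the conditions of Theorem \ref{t.main} hold for some $p>\max\{1,d/2\}$. Then $A_1+V_1$, with domain $D(A_1)\cap D(V_1)$, generates a strongly continuous contraction semigroup on $L^1(\R^d;\C^m)$.
\end{thm}

\begin{proof}
We take $s=2p$, $\rho=1$ and $F=F_n$. Constants may depend on $\beta_p(V,1)$, but not on $n$. Use the notation of the proof of Proposition \ref{p.key} for a unit ball $B$. We will find $\delta>0$ such that $\|g\|_\infty\le\delta$ implies $\cN\le\sqrt{m+1}$. By \eqref{eq.global}, the operators $G^*F_n^*$ are then uniformly bounded in the $L^\infty$-norm, and the theorem follows by duality from Proposition \ref{p.basic}(e).

Let $\|g\|_\infty\le\delta$. We first show that, for $I$ and $h$ as in Lemma \ref{l.orth},
\begin{equation}\label{eq.unif}
\sup_I|\la v_I,h\ra|\le C\delta .
\end{equation}
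Let $J\in\cD_4(I)$ and $\max\{d,2\}<\sigma<2p$. By Proposition \ref{p.key}, $[v_J]_{t,4B_J}\le C_t\delta$ for every finite $t$. Hence
\[
r_I\big[|v_J||\nabla h|\big]_{\sigma,4B_J}+r_I^2\big[|g||Fh|\big]_{\sigma/2,4B_J}\le C\delta .
\]
By \eqref{eq.product} and (E2), $|\la v_J,h\ra|\le C\delta$ on $J$. Lemma \ref{l.step}(a) gives $|v_I-v_J|\le C\delta$ on $J$, and \eqref{eq.unif} follows.

Suppose now that $\cN(x)>\sqrt{m+1}$ at some point. For small $\delta$, the construction in Step 2 above yields cubes $I_1\supset\dots\supset I_{m+1}$ and functions $w_k=w_{I_k}$ and $h_k=h_{k,I_k}$ that satisfy \eqref{eq.close}. Let $k\le l$. Then $[\nabla h_k]_{2p,\frac12B_{I_l}}\le C/r_{I_l}$. After rescaling $I_l$ to unit size, the functions $h_k$ and $\la w_l,h_k\ra$ have bounded H\"older norms on $I_l$. For the first this is Morrey's inequality, and for the second it follows from \eqref{eq.product} and (E2). So the bounds in the mean in \eqref{eq.close} become uniform bounds: for some $\theta\in(0,1)$,
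\[
|\la w_l-h_l,h_k\ra|+\big||h_l|^2-l\big|\le C\delta^\theta\quad\text{on }I_l .
\]
Moreover, $\la w_l-w_k,h_k\ra=\la v_{I_k}-v_{I_l},h_k\ra=O(\delta)$ on $I_l$ by \eqref{eq.unif}. On $I_{m+1}$, the quantities
\[
\la h_l,h_k\ra,\quad\la w_l,h_k\ra,\quad\la w_k,h_k\ra,\quad|h_k|^2,\quad k
\]
therefore differ by $O(\delta^\theta)$. So the singular Gram matrix of $h_1,\dots,h_{m+1}$ is within $O(\delta^\theta)$ of $(\min\{k,l\})_{k,l}$. This is impossible for small $\delta$.
\end{proof}

Theorem \ref{t.L1} applies whenever all $p\in(1,\infty)$ are admissible. In particular, it identifies the generator of the $L^1$-semigroup constructed in \cite{klmr}. The threshold $d/2$ cannot be lowered.

\begin{example}
With $d$, $m$, $\sA$ and $x_n$ as in Example \ref{ex.end}, let
\[
V=-1+i\sum_nn^{-1}|x-x_n|^{-2}\one_{B(x_n,1)} .
\]
For $p<d/2$ and $r_B\le1$ we have $[V]_{p,B}\le Cr_B^{-2}$. So all $p\in(1,d/2)$ are admissible. The equation $\kappa(\kappa+d-2)=-i/n$ has a root $\kappa_n$ with $\Re\kappa_n=2-d+O(n^{-2})$. On the annulus $\exp(-n^2)<|x-x_n|<1$, the function $|x-x_n|^{\kappa_n}$ is annihilated by $\sL+1$, and its modulus is comparable to $|x-x_n|^{2-d}$. Cutting it off in the innermost and outermost dyadic shells, we obtain test functions $u_n$ with $\|\sL u_n\|_1\le C$ and $\|Vu_n\|_1\ge cn$. So $1$ is not admissible.
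\end{example}

\section{Further consequences of the criterion}\label{s.further}

\subsection{Hilbert space methods}
If $2$ is admissible, then by Theorems \ref{t.main} and \ref{t.L1} so is every $p\in(1,2)$, and so is $p=1$ when $d\le3$. Thus an integration by parts in $L^2$ suffices for this whole range. We illustrate this with a computation that is classical in scalar separation theory.

\begin{cor}
Let $V\in W^{2,\infty}_{\rm loc}$ be Hermitian. Assume that $-\sA V\le\gamma V^2+c$ as quadratic forms, where $\gamma<2$, $c\geq 0$ and $\sA$ acts on each entry. Then every $p\in(1,2]$ is admissible. If $d\le3$, so is $p=1$.
\end{cor}

\begin{proof}
For compactly supported $u\in W^{2,2}$,
\[
\Re\int\la\sA u,Vu\ra=-\int\sum_{i,j}q_{ij}\la D_ju,VD_iu\ra+\frac12\int\la u,(\sA V)u\ra .
\]
The first term on the right is nonnegative. Hence
\[
\Big(1-\frac\gamma2\Big)\|Vu\|_2^2\le\|\sL u\|_2\|Vu\|_2+\frac c2\|u\|_2^2 .
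\]
Since $V$ is locally bounded, $Gf\in W^{2,2}_{\rm loc}$ for $f\in L_c^\infty$. We apply the inequality to $u=\varphi(\cdot/R)Gf$, where $\varphi\in C_c^\infty$ and $\varphi(0)=1$, and let $R\to\infty$. This gives $\|VGf\|_2\le C\|f\|_2$, so $2$ is admissible.
\end{proof}

\subsection{A condition on the resolvent of the potential}
The next condition covers all exponents and does not restrict the size of $V$. With an additional power decay in $\lambda$, it is a commutator condition of the type used in \cite{dpg,ps}. We need no rate of decay.

\begin{thm}\label{t.res}
Assume that $R_\lambda=(\lambda-V)^{-1}$ belongs to $W^{2,\infty}$ for $\lambda\ge1$ and that
\begin{equation}\label{eq.res}
\lambda^{1/2}\|\nabla R_\lambda\|_\infty+\|D^2R_\lambda\|_\infty\to0\qquad\text{as }\lambda\to\infty .
\end{equation}
Then every $p\in[1,\infty)$ is admissible.
\end{thm}

\begin{proof}
Let $s\ge2$ with $\Gamma_s<\infty$, and let $1<p<s$. We show that $\beta_p(V,1)<\infty$. By Lemma \ref{l.grad}, we can start with $s=2$ and iterate to reach every $p$. Theorems \ref{t.main} and \ref{t.L1} then give the result.

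Fix $\eps\in(0,1)$. For a ball $B$ of radius $r$, put $\lambda=(\eps r)^{-2}$ and $\Psi=\lambda R_\lambda$. Then $|\Psi|\le1$ and $V\Psi=\Psi V=\lambda(\Psi-1)$. By \eqref{eq.res}, there is $\rho=\rho(\eps)\le1$ such that $r|\nabla\Psi|+r^2|D^2\Psi|\le\eps$ whenever $r\le\rho$. The constants below are independent of $\eps$, $\rho$ and $n$.

Let $r\le\rho$, and let $h$ be $\sL$-harmonic in $2B$ with $[h]_{1,2B}=1$. Then $\sup_{\frac74B}|h|+r[\nabla h]_{s,\frac74B}\le C$, and the same bound holds for $e=h-\Psi h=-\lambda^{-1}\Psi Vh$. Since $\Psi$ commutes with $V$,
\[
\sL e=-(\sA\Psi)h-2\sum_{i,j}q_{ij}(D_i\Psi)D_jh,\qquad\text{so}\qquad[\sL e]_{s,\frac74B}\le C\eps r^{-2}.
\]
Testing $\sL h=0$ with $\lambda^{-1}\chi^2\Psi^*e$, for a suitable cut-off $\chi$, gives $[e]_{2,\frac32B}\le C\eps$. Caccioppoli's inequality for $e$ then gives $r[\nabla e]_{2,\frac54B}\le C\eps$. Fix $t\in(p,s)$. By H\"older's inequality, $[e]_{t,\frac54B}+r[\nabla e]_{t,\frac54B}\le C\eps^\theta$ for some $\theta\in(0,1]$. If now $\chi$ equals $1$ on $B$ and is supported in $\frac54B$, it follows that $\|\sL(\chi e)\|_{L^{p,1}}\le C\eps^\theta r^{d/p-2}$.

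We apply Proposition \ref{p.key} with $F=F_n$ and $\beta=1+\beta_p(F_n,\rho)$. The identity $\int\la F_n\chi e,g\ra=-\int\la\sL(\chi e),v_B\ra$ shows that $[F_ne]_{p,B}\le C\eps^\theta\beta r^{-2}$. As $|F_n\Psi|\le2\lambda$, we conclude that
\[
\beta_p(F_n,\rho)\le C\eps^{-2}+C\eps^\theta\beta_p(F_n,\rho).
\]
Choosing $\eps$ small and letting $n\to\infty$ gives $\beta_p(V,\rho)<\infty$. Hence $\beta_p(V,1)<\infty$.
\end{proof}

\begin{rem}
Boundedness of the expression in \eqref{eq.res} would not suffice. It is bounded for $V=-1-|x|^{-2}$, $d\ge3$. For $\sA=\Delta$ there is then an $\sL$-harmonic function that behaves like $|x|^\kappa$ at the origin, with $0<\kappa<1$. So condition (ii) fails for large $p$.
\end{rem}

\begin{example}
Let $V=-1+vM$, where $0\le v\in C^2$ satisfies $|\nabla v|+|D^2v|\le C(1+v)$. Assume that $M\in C_b^2$ is dissipative and that its nonzero singular values are bounded away from zero. Dissipativity implies $\ker M=\ker M^*$. So the orthogonal projection $P$ onto $\ker M$ is a Riesz projection and belongs to $C_b^2$. The matrix $M-P$ is dissipative with bounded inverse, and
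\[
R_\lambda=(\lambda+1)^{-1}P+(1-P)S,\qquad S=\big(\lambda+1-v(M-P)\big)^{-1}.
\]
Since $|S|\le C(\lambda+v)^{-1}$, the first two derivatives of $R_\lambda$ are $O(\lambda^{-1})$, and Theorem \ref{t.res} applies. Here $v$ may grow exponentially and $\ker M$ may rotate. On $\ker M$ we have $D_jV(-V)^{-\alpha}=vD_jM$, which is in general unbounded for every $\alpha$.
\end{example}

\subsection{Polynomial potentials}
For scalar real polynomials and $\sA=\Delta$, all exponents are admissible \cite{kato,shen95,aba}. For symmetric $2\times2$ polynomials, by contrast, the number $p^*$ of Corollary \ref{c.interval} can be any rational number larger than $1$.

\begin{example}
In Example \ref{ex.poly}, let $k<j<2k$ and $p=k/(2k-j)$. We claim that the admissible exponents form the interval $[1,p]$. Larger exponents have already been excluded. Since $p>d/2=1$, by Theorems \ref{t.main} and \ref{t.L1} it suffices to show that $p$ is admissible.

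Let $U$ be the rotation by the angle $\arctan(1/b)$. Then
\[
U^*\sL U=\Delta-1-\operatorname{diag}\big(0,t^{2k}(1+b^2)\big)+2U^*\nabla U\cdot\nabla+U^*(\Delta U) .
\]
We have $|\nabla U|^2+|D^2U|\le Ct^{2k}/b$, and the $L^p$-norms of this function on unit balls are bounded. On such balls, $W^{2,p}$ embeds compactly into $W^{1,2p}\cap L^\infty$. Hence $U$ acts as an automorphism of $W^{2,p}$, and the last two terms above have $\Delta$-bound zero. By the scalar result, the remaining diagonal operator generates a contraction semigroup on its natural domain. A Neumann series now shows that $\lambda-L_p$ is onto for large $\lambda$. As $L_p$ is dissipative, $p$ is admissible.
\end{example}

\end{document}
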